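\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cc}{\mathscr{C}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}

\title[Components of random lemniscates]{An elementary proof of the asymptotics of the number of components of random lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_n$ be the monic polynomial whose $n$ roots are independent uniform points of the unit disc. Ghosh, Ramachandran and Shekhar proved that the expected number of connected components of $\{|P_n|<1\}$ is asymptotic to $\gamma\sqrt n$, where $\gamma=\sqrt{(\zeta(2)-1)/\pi}$. We give a short proof based on the maximum principle, Chebyshev's inequality and the central limit theorem. With a Berry--Esseen bound added, the same argument shows that the error is $O(\log^2 n)$.
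\end{abstract}

\maketitle

\section{Introduction}

This note concerns the topology of the lemniscate of a polynomial with random roots. Choose points $X_1,X_2,\dots$ independently and uniformly in the unit disc $\D$, and put
\[
P_n(z)=\prod_{k=1}^n(z-X_k),\qquad \Lambda_n=\{z\in\C:|P_n(z)|<1\}.
\]
Write $\Cc(\Lambda_n)$ for the number of connected components of $\Lambda_n$. Ghosh \cite{G} showed that its expectation is of order $\sqrt n$. The exact asymptotics were found in \cite{GRS}.

\begin{thm}[Ghosh, Ramachandran and Shekhar, 2026]\label{main}
We have
\[
\lim_{n\to\infty}\frac{\E[\Cc(\Lambda_n)]}{\sqrt n}=\gamma:=\sqrt{\frac{\zeta(2)-1}{\pi}}.
\]
\end{thm}

The proof in \cite{GRS} counts the critical points of $P_n$ outside $\Lambda_n$ with a Kac--Rice formula. It needs an inradius estimate to localize these points, an Edgeworth expansion for the main term, and a small ball estimate for heavy-tailed random walks in the large deviation regime for the remainder. Our purpose is to prove Theorem \ref{main} without any of these tools, and without looking at critical points. The method also gives a rate.

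\begin{thm}\label{rate}
There is an absolute constant $C$ such that, for all $n\ge2$,
\[
-C\log n\le \E[\Cc(\Lambda_n)]-\gamma\sqrt n\le C\log^2 n.
\]
\end{thm}

We make two comments on these statements.
\begin{enumerate}
\item By Theorem \ref{rate}, the convergence in Theorem \ref{main} has rate $O(n^{-1/2}\log^2n)$. The third remark after Theorem 1.2 of \cite{GRS} asks whether any polynomial rate holds, so the answer is yes.
\item The proof of Theorem \ref{main} does not depend on Theorem \ref{rate}. The latter uses one more classical result, the non-uniform Berry--Esseen inequality.
\end{enumerate}

Several of our ingredients have precedents. A root that is well separated from the others, and at which the derivative is large, is alone in its component. This was used by Ghosh \cite[Section 3]{G} and by Ghosh and Ramachandran \cite[Section 3]{GR}, and Lemma \ref{det}(c) is a quantitative form of it. Both papers also apply normal approximation to $\log|P_n'|$ at a root. The closest precedent for our upper bound is Ghosh's treatment in \cite{G} of roots uniform on the unit \emph{circle}, where components are sorted by how many roots they contain. Weighting each point by the reciprocal of the size of its cluster is a standard device in percolation \cite[Chapter 4]{Gr}. Finally, the rescaling near the unit circle in Section \ref{sec-tail} and the variance computation in Section \ref{sec-main} follow \cite[Sections 4 and 10]{GRS}. We reprove everything we use from these sources. The simplification comes from Lemma \ref{det}(b) and its consequence, Proposition \ref{sandwich}.

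\subsection{Idea of the proof and plan of the paper}

If $N_k$ is the number of roots in the component of $X_k$, then $\Cc(\Lambda_n)=\sum_k1/N_k$. We estimate $N_k$ from the single number $L_k=\log|P_n'(X_k)|$. Unless two roots are extremely close,
\[
L_k\ge3\log n\ \Longrightarrow\ N_k=1,\qquad\text{and}\qquad N_k\ge\frac{-L_k}{2\log n}.
\]
Given $X_k$, the variable $L_k$ is a sum of i.i.d.\ terms. It fluctuates on the scale $\sqrt n$, which is much larger than $\log n$. So $1/N_k$ behaves like the indicator of $\{L_k\ge0\}$, and the central limit theorem gives the probability of this event. Since $P_n'(X_n)=P_{n-1}(X_n)$, that probability equals $\pi^{-1}\E[\operatorname{Area}(\D\setminus\Lambda_{n-1})]$. This accounts directly for the area heuristic in \cite[Section 1.1]{GRS}.

Section \ref{sec-prelim} contains two lemmas. In Section \ref{sec-sandwich} we bound $\E[\Cc(\Lambda_n)]$ on both sides by the tail function of $L_k$, and in Section \ref{sec-tail} we estimate this function. Theorems \ref{main} and \ref{rate} are proved in Sections \ref{sec-main} and \ref{sec-rate}.

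\subsection{Notations}
\begin{itemize}
\item We always take $n\ge2$ and write $m=n-1$.
\item For $t\in\R$, let $K_n(t)=\#\{k\le n:\log|P_n'(X_k)|\ge t\}$, and let
\[
F_n(t)=\E[K_n(t)]=n\,\PP\bigl(\log|P_n'(X_n)|\ge t\bigr).
\]
\item For $0\le r\le1$, let
\[
Y_k(r)=\log|r-X_k|+\frac{1-r^2}{2},\qquad Z_m(r)=\frac1{\sqrt m}\sum_{k=1}^mY_k(r).
\]
\item We put $\sigma=\E[Y_1(1)^2]^{1/2}$ and $\Psi(x)=(2\pi)^{-1/2}\int_x^\infty e^{-s^2/2}\,ds$.
\item All constants, whether written $C$ or implied by $O(\cdot)$, are absolute. Different occurrences of $C$ need not be equal.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Connected components and the derivative at the roots}

\begin{Lemma}\label{det}
Let $0<\delta\le1$ and $p(z)=\prod_{k=1}^n(z-z_k)$, where $|z_k|\le1$ and $|z_j-z_k|\ge\delta$ for $j\neq k$. Let $N_k$ be the number of roots in the component of $\Lambda=\{|p|<1\}$ that contains $z_k$. Then:
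\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lambda$ has exactly $\sum_{k=1}^n1/N_k$ components;
\item $|p'(z_k)|\ge(\delta/3)^{N_k}$ for every $k$;
\item if $|p'(z_k)|\ge3n/\delta$, then $N_k=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $U$ be a component of $\Lambda$, containing $N\ge0$ roots. Factor $p=fg$, where $f(z)=\prod_{z_j\in U}(z-z_j)$. Since $|p(z)|\ge1$ for $|z|\ge2$, the set $\overline U$ lies in $\{|z|\le2\}$, and so $|f|\le3^N$ on $\overline U$. On $\partial U$ we have $|p|=1$. Hence $g$ has no zero in $\overline U$, and $|1/g|=|f|\le3^N$ on $\partial U$. The maximum principle for $1/g$ gives
\[
|g|\ge3^{-N}\quad\text{on }U.
\]
If $N=0$, this says that $|p|\ge1$ on $U$, which is absurd. So each component contains a root and contributes exactly $1$ to $\sum_k1/N_k$. This proves (a). If $z_k\in U$, then
\[
|p'(z_k)|=|f'(z_k)|\,|g(z_k)|\ge\delta^{N-1}3^{-N}\ge(\delta/3)^N,
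\]
which is (b).

For (c), let $|z-z_k|=\delta/n$. Then $|z-z_j|\ge(1-1/n)|z_k-z_j|$ for all $j\ne k$, so
\[
|p(z)|\ge\frac\delta n\Bigl(1-\frac1n\Bigr)^{n-1}|p'(z_k)|\ge\frac{\delta}{3n}|p'(z_k)|\ge1.
\]
The component of $z_k$ therefore lies inside this circle, which encloses no other root.
\end{proof}

\subsection{Probabilistic preliminaries}

For $0\le r\le1$, the disc $\D$ lies in the disc of radius $2$ about $r$. Hence, for measurable $\varphi\ge0$,
\begin{equation}\label{polar}
\E\bigl[\varphi(|r-X_1|)\bigr]\le2\int_0^2\varphi(s)\,s\,ds.
\end{equation}

\begin{Lemma}\label{moments}
For $0\le r\le1$ we have $\E[Y_1(r)]=0$ and $\E[|Y_1(r)|^3]\le C$. Moreover,
\begin{equation}\label{L2}
\E[Z_m(r)^2]\le C,\qquad \E\bigl[(Z_m(r)-Z_m(1))^2\bigr]\le8(1-r).
\end{equation}
\end{Lemma}

\begin{proof}
The average of $\log|r-z|$ over the circle $|z|=\rho$ is $\log\max(r,\rho)$. Thus
\[
\E[\log|r-X_1|]=\int_0^12\rho\log\max(r,\rho)\,d\rho=\frac{r^2-1}2,
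\]
and $Y_1(r)$ is centered. Its second and third absolute moments are bounded uniformly in $r$ by \eqref{polar}, and $\E[Z_m(r)^2]=\E[Y_1(r)^2]$ by independence.

Likewise, the second expectation in \eqref{L2} is the variance of $\log|r-X_1|-\log|1-X_1|$. Since $\log(1+x)\le\sqrt x$ for $x\ge0$, all $a,b>0$ satisfy
\[
(\log a-\log b)^2\le\frac{|a-b|}{\min(a,b)}\le|a-b|\Bigl(\frac1a+\frac1b\Bigr).
\]
Take $a=|r-X_1|$ and $b=|1-X_1|$. Then $|a-b|\le1-r$, while $\E[1/a]$ and $\E[1/b]$ are at most $4$ by \eqref{polar}.
\end{proof}

\section{Two-sided bounds for the expected number of components}\label{sec-sandwich}

We now apply Lemma \ref{det} to $P_n$.

\begin{prop}\label{sandwich}
For all $n\ge2$,
\[
F_n(3\log n)-3\le\E[\Cc(\Lambda_n)]\le4+\sum_{j=1}^{n-1}\frac{F_n(-2j\log n)}{j(j+1)}.
\]
\end{prop}

\begin{proof}
Take $\delta=3/n^2$, and let $B$ be the event that two of the roots are at distance less than $\delta$. A union bound gives $n\,\PP(B)\le n\binom n2\delta^2\le3$.

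Suppose that $B$ does not occur. Lemma \ref{det}(c) gives $\Cc(\Lambda_n)\ge K_n(3\log n)$. By Lemma \ref{det}(b), a root with $N_k\le j$ satisfies $\log|P_n'(X_k)|\ge-2j\log n$. Now sum the telescoping identity
\[
\frac1{N_k}=\frac1n+\sum_{j=1}^{n-1}\frac{\mathbf 1_{\{N_k\le j\}}}{j(j+1)}
\]
over $k$. By Lemma \ref{det}(a), this yields
\[
\Cc(\Lambda_n)\le1+\sum_{j=1}^{n-1}\frac{K_n(-2j\log n)}{j(j+1)}.
\]
The roots are almost surely distinct, so $\Cc(\Lambda_n)\le n$ almost surely, again by Lemma \ref{det}(a). Also $K_n\le n$. When we take expectations, the event $B$ therefore costs at most $n\,\PP(B)\le3$ in either bound.
\end{proof}

\section{Asymptotics of \texorpdfstring{$F_n$}{Fn}}\label{sec-tail}

\begin{prop}\label{tail}
The function $F_n$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_n(t)\le C(\sqrt n+|t|)$ for all $t\in\R$.
\item If $t_n=o(\sqrt n)$, then $F_n(t_n)/\sqrt n\to\sigma\sqrt{2/\pi}$.
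\end{enumerate}
\end{prop}

\begin{proof}
Condition on $X_n$, and put $r=|X_n|$ and $y=\sqrt m\,(1-r^2)/2$. By rotation invariance, $\log|P_n'(X_n)|=\sum_{k\le m}\log|X_n-X_k|$ has the same conditional law as
\[
\sum_{k=1}^m\log|r-X_k|=\sqrt m\,\bigl(Z_m(r)-y\bigr).
\]
Since $|X_n|^2$ is uniform on $(0,1)$, the variable $y$ is uniform on $(0,\sqrt m/2)$. Writing $r_m(y)=(1-2y/\sqrt m)^{1/2}$ and $\tau=t/\sqrt m$, we obtain
\begin{equation}\label{formula}
F_n(t)=\frac{2n}{\sqrt m}\int_0^{\sqrt m/2}\PP\bigl(Z_m(r_m(y))\ge y+\tau\bigr)\,dy.
\end{equation}
The integrand is at most $1$. For $y\ge|\tau|+1$ it is at most $C(y-|\tau|)^{-2}$, by \eqref{L2} and Chebyshev's inequality. So the integral is at most $|\tau|+C$, which proves (a).

In (b) we have $\tau=t_n/\sqrt m\to0$. Fix $y>0$. Then $r_m(y)\to1$, so $Z_m(r_m(y))-Z_m(1)\to0$ in $L^2$ by \eqref{L2}. By the central limit theorem, $Z_m(1)$ converges in law to a centered normal variable of variance $\sigma^2>0$. The same is then true of $Z_m(r_m(y))-\tau$, so the integrand in \eqref{formula} tends to $\Psi(y/\sigma)$. Once $|\tau|\le1$, the bounds used for (a) show that the integrand is at most $C(1+y)^{-2}$. Dominated convergence gives
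\[
\frac{F_n(t_n)}{\sqrt n}\longrightarrow2\int_0^\infty\Psi(y/\sigma)\,dy=\frac{2\sigma}{\sqrt{2\pi}}.\qedhere
\]
\end{proof}

\section{The value of \texorpdfstring{$\sigma$}{sigma} and proof of Theorem \ref{main}}\label{sec-main}

\begin{Lemma}\label{variance}
We have $\sigma^2=(\zeta(2)-1)/2$, and hence $\sigma\sqrt{2/\pi}=\gamma$.
\end{Lemma}

\begin{proof}
For $\rho<1$ we have $\log|1-\rho e^{i\theta}|=-\sum_{j\ge1}j^{-1}\rho^j\cos j\theta$. By Parseval's identity,
\[
\sigma^2=\int_0^1\Bigl(\frac12\sum_{j\ge1}\frac{\rho^{2j}}{j^2}\Bigr)2\rho\,d\rho
=\frac12\sum_{j\ge1}\Bigl(\frac1{j^2}-\frac1{j(j+1)}\Bigr)=\frac{\zeta(2)-1}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{tail}(b) and Lemma \ref{variance}, the lower bound in Proposition \ref{sandwich} is $(\gamma+o(1))\sqrt n$.

In the upper bound, the weights $1/(j(j+1))$ add up to less than $1$, and $F_n$ is non-increasing. So the terms with $j\le n^{1/4}$ contribute at most
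\[
F_n(-2n^{1/4}\log n)=(\gamma+o(1))\sqrt n,
\]
again by Proposition \ref{tail}(b). By Proposition \ref{tail}(a), the remaining terms contribute at most
\[
C\sum_{n^{1/4}<j<n}\frac{\sqrt n+j\log n}{j(j+1)}\le C\bigl(n^{1/4}+\log^2n\bigr)=o(\sqrt n).\qedhere
\]
\end{proof}

\section{The error term and proof of Theorem \ref{rate}}\label{sec-rate}

To get a rate, we replace the central limit theorem by the following result.

\begin{thm}[Nagaev \cite{N}; see also {\cite[Chapter V]{P}}]\label{BE}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ real random variables with mean $0$, variance $1$ and $\E[|\xi_1|^3]<\infty$. Then, for all $m\ge1$ and $x\in\R$,
\[
\Bigl|\PP\Bigl(\frac{\xi_1+\dots+\xi_m}{\sqrt m}\ge x\Bigr)-\Psi(x)\Bigr|\le\frac{C\,\E[|\xi_1|^3]}{\sqrt m\,(1+|x|)^3}.
\]
\end{thm}

\begin{prop}\label{sharp}
For all $n\ge2$ and $t\in\R$, we have $|F_n(t)-\gamma\sqrt n|\le C(1+|t|)$.
\end{prop}

\begin{proof}
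Let $\sigma(r)$ be the standard deviation of $Y_1(r)$, so that $\sigma(1)=\sigma$ and
\[
\sigma(r)^2=\frac1\pi\int_{|w-r|<1}\log^2|w|\,dA(w)-\frac{(1-r^2)^2}4,
\]
where $dA$ is area measure. For $r,s\in[0,1]$, the symmetric difference of the unit discs about $r$ and $s$ meets each line $\operatorname{Im}w=h$, $|h|<1$, in a set of length at most $2|r-s|$. On this set $|h|\le|w|\le2$, so $\log^2|w|\le\log^2|h|+\log^22$. The last bound is integrable over $|h|<1$. Hence $\sigma(r)^2$ is Lipschitz on $[0,1]$. It never vanishes, so $\sigma(r)$ is Lipschitz and bounded away from $0$ and $\infty$.

For $u$ in the range of $\sigma(\cdot)$ and all $x\in\R$, we have $|\partial_u\Psi(x/u)|\le C(1+|x|)^{-3}$. Apply Theorem \ref{BE} to $\xi_k=Y_k(r)/\sigma(r)$, whose third moments are bounded by Lemma \ref{moments}. Then use the mean value theorem to replace $\sigma(r)$ by $\sigma$. The result is
\[
\bigl|\PP(Z_m(r)\ge x)-\Psi(x/\sigma)\bigr|\le C\,\frac{m^{-1/2}+1-r}{(1+|x|)^3}.
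\]
Take $r=r_m(y)$ and $x=y+\tau$, as in \eqref{formula}. We have $1-r\le2y/\sqrt m$ and $1+y\le(1+|\tau|)(1+|x|)$, so the right side is at most $Cm^{-1/2}(1+|\tau|)(1+|x|)^{-2}$. Integrating over $y$ gives
\[
F_n(t)=\frac{2n}{\sqrt m}\int_\tau^{\tau+\sqrt m/2}\Psi(x/\sigma)\,dx+O(1+|\tau|).
\]
Shifting the interval to $(0,\sqrt m/2)$ changes the integral by at most $2|\tau|$. Extending it to $(0,\infty)$ then changes the integral by $O(m^{-1/2})$. The integral over $(0,\infty)$ is $\gamma/2$, so
\[
F_n(t)=\frac{\gamma n}{\sqrt m}+O(1+|t|)=\gamma\sqrt n+O(1+|t|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Insert Proposition \ref{sharp} into Proposition \ref{sandwich}. The lower bound is at least $\gamma\sqrt n-C\log n$. The upper bound is at most
\[
4+\sum_{j=1}^{n-1}\frac{\gamma\sqrt n+Cj\log n}{j(j+1)}\le\gamma\sqrt n+C\log^2n.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

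\bibitem{G} S.~Ghosh, \emph{On the number of components of random polynomial lemniscates}, Electron. J. Probab. \textbf{29} (2024), Paper No.~86; arXiv:2306.10795.

\bibitem{GR} S.~Ghosh and K.~Ramachandran, \emph{Number of components of polynomial lemniscates: a problem of Erd\H{o}s, Herzog, and Piranian}, J. Math. Anal. Appl. \textbf{540} (2024), Paper No.~128571; arXiv:2312.13673.

\bibitem{GRS} S.~Ghosh, K.~Ramachandran and A.~Shekhar, \emph{Asymptotics of the number of components of random polynomial lemniscates}, arXiv:2605.29095 (2026).

\bibitem{Gr} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{N} S.~V.~Nagaev, \emph{Some limit theorems for large deviations}, Teor. Veroyatnost. i Primenen. \textbf{10} (1965), 231--254.

\bibitem{P} V.~V.~Petrov, \emph{Sums of independent random variables}, Springer, New York--Heidelberg, 1975.

\end{thebibliography}

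\end{document}
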